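\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Tail Bounds and Large Deviations for Ballistic Deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen Sudijono's Bernstein inequality for the height of continuous-time ballistic deposition on $\Z^d$, for every $d\geq1$. If $v$ is the growth speed, the height at time $t$ falls below $vt-r$ with probability $e^{-(1+o(1))r/v}$ as soon as $r$ exceeds $t^{(d+1)/(2d+1)}$ by a logarithmic factor. For smaller $r$, the Gaussian exponent $r^2/t$ improves to $(r^2/t)^{d+1}$, up to logarithms. We also prove matching bounds for the upper tail, and deduce a large deviation principle whose rate function is linear below $v$. The main step is to build many independent, nearly optimal paths with no assumption on the limit shape.
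\end{abstract}

\section{Introduction}

In ballistic deposition, blocks fall onto a surface and stick where they first touch it. In the standard model, every site of $\Z^d$ carries an independent Poisson clock of rate $1$. The height starts from $f(0,\cdot)=0$, and a ring at site $x$ and time $t$ sets
\begin{equation}\label{eq:update}
f(t,x)=\max\set{f(t^-,x)+1,\ \max_{y\sim x}f(t^-,y)},
\end{equation}
where $y\sim x$ means that $y$ is a nearest neighbor of $x$.

Sepp\"al\"ainen \cite{seppalainen} proved a law of large numbers for this process. Penrose \cite{penrose} found a dual description, which gives the growth speed
\[
v=\lim_{t\to\infty}\frac{\E f(t,0)}{t}\in[1,\infty)
\]
and a logarithmic lower bound on the variance when $d=1$. Recently Sudijono \cite{sudijono} proved that there are $c_d,C_d\in(0,\infty)$ with
\begin{equation}\label{eq:bernstein}
\Prob\left(|f(t,0)-\E f(t,0)|\geq r\right)\leq C_d\exp\set{-c_d\frac{r^2}{t+r}},\qquad t\geq1,\ r\geq0,
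\end{equation}
and hence $\Var f(t,0)\leq C_dt$. Sublinear variance bounds are available for related models, including a synchronous version of \eqref{eq:update} \cite{chatterjee} and rotationally invariant first-passage percolation \cite{BSS,AB}.

We ask what the tails in \eqref{eq:bernstein} really are. It is convenient to center at $vt$, which differs from the mean by $O(\sqrt{t\log t})$; see \eqref{eq:gap}. Our main result is that the lower tail is far thinner than Gaussian.

\begin{theorem}[Lower tail]\label{thm:lower}
For each $d\geq1$ and $\delta\in(0,1)$, there are $c,C\in(0,\infty)$ such that for $t\geq C$ and $C\sqrt{t\log t}\leq r\leq vt$,
\begin{equation}\label{eq:lower}
e^{-(1+\delta)r/v}\leq\Prob\left(f(t,0)\leq vt-r\right)\leq e^{-(1-\delta)r/v}+\exp\set{-c\,\frac{r^{2d+2}}{t^{d+1}(\log t)^d}}.
\end{equation}
In particular,
\begin{equation}\label{eq:sharp}
\Prob\left(f(t,0)\leq vt-r\right)=e^{-(1+o(1))r/v}\qquad\text{when}\quad\left(t^{d+1}(\log t)^d\right)^{\frac1{2d+1}}\ll r\leq vt.
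\end{equation}
\end{theorem}

For example, at $r=t^{3/4}$ the bound \eqref{eq:bernstein} is $\exp(-ct^{1/2})$, whereas the true probability is $\exp(-(1+o(1))t^{3/4}/v)$ in every dimension. The power of $t$ in the exponent of \eqref{eq:bernstein} is improved for every $r=t^a$ with $1/2<a<1$.

The upper tail is governed by a single convex function. For $\lambda,\varepsilon\geq0$, let
\begin{equation}\label{eq:J}
\Lambda(\lambda)=\lim_{t\to\infty}\frac1t\log\E e^{\lambda(f(t,0)-vt)},\qquad J(\varepsilon)=\sup_{\lambda\geq0}\set{\lambda\varepsilon-\Lambda(\lambda)}.
\end{equation}

\begin{theorem}[Upper tail]\label{thm:upper}
Let $d\geq1$. The limit in \eqref{eq:J} exists. The function $J$ is finite and convex, with $J(0)=0$ and $J(\varepsilon)\geq c_d\min\{\varepsilon,\varepsilon^2\}$. For each $A\geq1$ and $\delta\in(0,1)$, there is $C$ such that for $t\geq C$ and $C\sqrt t\log t\leq r\leq At$,
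\begin{equation}\label{eq:upper}
\exp\set{-tJ\left((1+\delta)r/t\right)}\leq\Prob\left(f(t,0)\geq vt+r\right)\leq\exp\set{-tJ(r/t)}.
\end{equation}
The upper bound holds for all $t,r>0$.
\end{theorem}

The two theorems determine the large deviations of the height. The proof also shows how a lower deviation occurs: the clock at the origin is silent for a long time.

\begin{corollary}\label{cor:ldp}
Let $d\geq1$.
\begin{enumerate}
\item[(a)] The variables $f(t,0)/t$ satisfy a large deviation principle on $[0,\infty)$ with speed $t$ and rate function
\[
I(u)=\begin{cases}1-u/v,&0\leq u\leq v,\\ J(u-v),&u\geq v.\end{cases}
\]
\item[(b)] Let $E_t$ be the time since the last ring at the origin before $t$, with $E_t=t$ if there is none. For $r$ as in \eqref{eq:sharp}, conditionally on $f(t,0)\leq vt-r$, we have $vE_t/r\to1$ in probability.
\end{enumerate}
\end{corollary}

These results improve the tail estimate of \cite{sudijono}, and not its variance bound. We do not prove the conjecture that $\Var f(t,0)$ has order $t^{2/3}$ when $d=1$. We also expect \eqref{eq:sharp} to hold for all $r\gg\sqrt t$. The range we prove approaches this only as $d\to\infty$.

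We now outline the proof of Theorem \ref{thm:lower}. By duality, $f(t,0)$ is the largest weight of a path from the origin. A silence of length $r/v$ at the origin delays every path, and this gives the lower bound. For the upper bound, we construct $N^d$ disjoint space-time tubes, which we call lanes. The best path in a lane typically has weight $vt-O(\sqrt{Nt\log t})$. If this loss is below $r/2$, the lane falls short of $vt-r$ with probability at most $e^{-cr^2/t}$. All lanes then fall short with probability at most $e^{-cN^dr^2/t}$. What remains is the delay in reaching the starting points of the lanes, which has an exponential tail of rate $1$.

The difficulty is that we do not know how wide a lane must be, or how fast it may move sideways. We define a length $\ell_m$ as the distance that a nearly optimal path can cover in time $m$ with at least polynomially small probability. We then show that $\ell_m$ answers both questions, so its unknown size cancels from the argument.

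Several ingredients come from earlier work. Disjoint paths were used for large deviations in first-passage percolation by Kesten \cite{kesten} and by Chow and Zhang \cite{CZ}. The closest precedent for the lanes is the work of Ganguly and Hegde \cite{GH}, who obtain optimal tail exponents in planar last-passage percolation assuming curvature and concentration at the KPZ scale. Cosco and Nakajima \cite{CN} study first-passage deviations caused by the edges near an endpoint, an effect analogous to Corollary \ref{cor:ldp}(b). Summing exponential moments over endpoints, as in Lemma \ref{lem:mgf}, is an idea of Alexander \cite{alexander}. Lemma \ref{lem:hitting} is the martingale argument of Aldous \cite{aldous}, in the exponential form of \cite{sudijono}.

\section{Preliminaries}

Constants $c,C$ may change from line to line. They depend only on $d$, unless a subscript indicates otherwise. Distances in $\Z^d$ are measured in the supremum norm.

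A \emph{path} is a right-continuous function $\gamma:[s,s']\to\Z^d$ with finitely many jumps. Each jump goes to a nearest neighbor, at a time when the clock rings at the site being left. The path \emph{meets} a ring at $(u,x)$ if $u\in(s,s']$ and $\gamma(u^-)=x$. Its \emph{weight} $W(\gamma)$ is the number of rings it meets without jumping, and its \emph{deficit} is
\[
v(s'-s)-W(\gamma).
\]
Both quantities add under concatenation. A path can always be extended, in either direction of time, by staying at its endpoint. An extension of duration $h$ raises the deficit by at most $vh$.

Let $H_t$ be the largest weight of a path on $[0,t]$ starting at $0$, and let $Y_t=H_t-vt$. Reading \eqref{eq:update} backwards in time shows that $f(t,0)$ equals $H_t$ computed from the clocks reversed on $[0,t]$. This is the duality of \cite{penrose}, in the form used in \cite{sudijono}. From now on we work with $H_t$.

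There are at most $(2d+1)^k$ possible sequences of sites for the first $k$ rings met by a path from the origin. Counting increasing sequences of ring times therefore gives
\begin{equation}\label{eq:pathbound}
\Prob\left(\text{some path on $[0,s]$ from $0$ meets at least $k$ rings}\right)\leq\frac{((2d+1)s)^k}{k!}.
\end{equation}
Continuing an optimal path from its endpoint gives
\begin{equation}\label{eq:super}
Y_{s+s'}\geq Y_s+Y'_{s'},
\end{equation}
where $Y'_{s'}$ is a copy of $Y_{s'}$ independent of $Y_s$. In particular $\E Y_s\leq0$, by Fekete's lemma.

\begin{lemma}[Exponential moments]\label{lem:mgf}
The limit $\Lambda$ exists and is convex and nonnegative, and
\begin{equation}\label{eq:crude}
e^\lambda-1-v\lambda\leq\Lambda(\lambda)\leq(2d+1)e^\lambda.
\end{equation}
For $s\geq0$ and $0\leq\lambda\leq A$,
\begin{equation}\label{eq:mgf}
s\Lambda(\lambda)-C_A\log(s+2)\leq\log\E e^{\lambda Y_s}\leq s\Lambda(\lambda).
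\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:super}, the function $s\mapsto\log\E e^{\lambda Y_s}$ is superadditive. This gives the limit and the upper bound in \eqref{eq:mgf}. Convexity passes to the limit, and $\Lambda\geq0$ by Jensen's inequality. The constant path gives the lower bound in \eqref{eq:crude}, and \eqref{eq:pathbound} gives the upper bound.

For the remaining inequality we may take $\lambda>0$. Let $G_s(x)$ be the largest weight of a path on $[0,s]$ from $0$ to $x$, or $-\infty$ if there is none. Put $Z_s=\sum_x\E e^{\lambda G_s(x)}$. Summing over the positions of a path at times $s,2s,\dots,ks$ gives $\E e^{\lambda H_{ks}}\leq Z_s^k$. Hence
\[
s(\Lambda(\lambda)+v\lambda)\leq\log Z_s.
\]
On the other hand, \eqref{eq:pathbound} shows that for every integer $R\geq0$,
\[
Z_s\leq(2R+1)^d\,\E e^{\lambda H_s}+\sum_{k>R}(2k+1)^de^{Ak}\frac{((2d+1)s)^k}{k!}.
\]
For $R=\lceil C_A(s+1)\rceil$ the last sum is at most $1\leq\E e^{\lambda H_s}$. Taking logarithms finishes the proof.
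\end{proof}

We use \eqref{eq:bernstein} only through the following consequences. Integrating it gives
\[
\log\E e^{\lambda(Y_s-\E Y_s)}\leq C+C\lambda^2s,\qquad s\geq1,\ 0\leq\lambda\leq c.
\]
Thus $\Lambda(\lambda)\leq C\lambda^2$ for $\lambda\leq c$, and so $J(\varepsilon)\geq c\min\{\varepsilon,\varepsilon^2\}$. By \eqref{eq:mgf} and Markov's inequality,
\begin{equation}\label{eq:chernoff}
\Prob(Y_s\geq r)\leq e^{-sJ(r/s)}\leq\exp\set{-c\min\{r,r^2/s\}},\qquad s,r>0.
\end{equation}
The lower bound in \eqref{eq:mgf} also gives $-\lambda\E Y_s\leq C\log(s+2)+C\lambda^2s$. Choosing $\lambda$ to be a small multiple of $\sqrt{\log(s+2)/s}$ yields
\begin{equation}\label{eq:gap}
0\leq vs-\E H_s\leq C\sqrt{s\log(s+2)},\qquad s\geq1.
\end{equation}
Together, \eqref{eq:chernoff} and \eqref{eq:gap} show that $\E|Y_s|\leq C\sqrt{s\log(s+2)}$ for $s\geq1$.

\section{Hitting Times and Confined Paths}

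For integers $R,n\geq0$ and a site $z\in[-R,R]^d$, let $T_R(n,z)$ be the first time $s$ at which some path on $[0,s]$ goes from $0$ to $z$ inside $[-R,R]^d$ with weight at least $n$. Such a path then exists at all later times as well. Define the mean deficit
\[
\mathcal E_R(n,z)=v\,\E T_R(n,z)-n.
\]
It is invariant under permutations and sign changes of the coordinates of $z$. By the strong Markov property,
\begin{equation}\label{eq:sub}
\mathcal E_{R''}(n+n',z+z')\leq\mathcal E_R(n,z)+\mathcal E_{R'}(n',z')\qquad\text{if }R''\geq\max\{R,R'+\|z\|_\infty\}.
\end{equation}

\begin{lemma}[Concentration of hitting times]\label{lem:hitting}
Let $T=T_R(n,z)$ and $\mu=\E T$. For $s>0$ and $\theta\in[0,1]$,
\begin{equation}\label{eq:early}
\Prob(T\leq s)\leq\exp\set{\theta^2s-\theta(\mu-s)}.
\end{equation}
If also $s\geq\mu$, then
\begin{equation}\label{eq:late}
\Prob(T>s)\leq\exp\set{-\frac{(s-\mu)^2}{4s}}.
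\end{equation}
\end{lemma}
\begin{proof}
We repeat the argument of \cite{aldous,sudijono}, since our target set is different. Let $\eta_s(x)$ be the largest weight of a path in the box from $(0,0)$ to $(s,x)$. This is a Markov chain. A ring at $x$ applies the map $U_x$ that replaces $\eta(y)$ by $\max\{\eta(y),\eta(x)\}$ at each neighbor $y$ in the box, and then adds $1$ to $\eta(x)$.

For a profile $\eta$ with a nonnegative entry, let $\mu(\eta)$ be the expected time until the entry at $z$ is at least $n$. This function is bounded. The maps $U_x$ preserve order and satisfy $U_x\eta\geq\eta$, so $\delta_x:=\mu(\eta)-\mu(U_x\eta)\geq0$. When $\eta(z)<n$, first-step analysis gives $\sum_x\delta_x=1$.

Consider $M_s=s\wedge T+\mu(\eta_{s\wedge T})-\mu$. Before time $T$, the drift of $e^{\theta M_s}$ is $e^{\theta M_s}$ multiplied by
\[
\sum_x\left(e^{-\theta\delta_x}-1+\theta\delta_x\right)\leq\theta^2\sum_x\delta_x^2\leq\theta^2,\qquad|\theta|\leq1.
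\]
Hence $\E e^{\theta M_s}\leq e^{\theta^2s}$ for $|\theta|\leq1$. We have $M_s\leq s-\mu$ on $\{T\leq s\}$ and $M_s\geq s-\mu$ on $\{T>s\}$. Markov's inequality gives both claims, with $\theta=(s-\mu)/(2s)$ in the second.
\end{proof}

For the rest of this section, fix a sufficiently large $t$, and let $m$ be an integer with $t^{1/10}\leq m\leq t$. Put
\[
a_m=C_0\sqrt{m\log t}.
\]
By \eqref{eq:chernoff}, we may choose $C_0=C_0(d)\geq1$ so that
\begin{equation}\label{eq:C0}
\Prob(Y_s\geq a_m)\leq t^{-d-4}\qquad\text{for all }s\leq5m.
\end{equation}
Note that $a_m/m\to0$ as $t\to\infty$, uniformly in $m$. Taking $\theta=\sqrt{(\log t)/m}$ in \eqref{eq:early} shows that
\begin{equation}\label{eq:restore}
s\leq2m\ \text{ and }\ \Prob(T_R(n,z)\leq s)\geq t^{-2d-6}\quad\Longrightarrow\quad\E T_R(n,z)\leq s+Ca_m.
\end{equation}

Let $\ell_m$ be the largest integer $\ell$ such that the following event has probability at least $t^{-d-3}$:
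\begin{equation}\label{eq:ell}
\text{some path from $(0,0)$ has duration $\leq m$, deficit $\leq a_m$, and ends at distance $\geq\ell$}.
\end{equation}
Considering a single jump, and using \eqref{eq:pathbound}, we see that $1\leq\ell_m\leq Cm$. We first show that nearly optimal paths stay within distance of order $\ell_m$.

\begin{lemma}[Confinement]\label{lem:range}
With probability at least $3/4$, the following holds for all $M\geq1$. Every path from $(0,0)$ with duration at most $4m$ and deficit at most $Ma_m$ stays within distance $54M\ell_m$ of the origin.
\end{lemma}
\begin{proof}
By \eqref{eq:pathbound}, with probability $1-o(1)$ all these paths stay in $[-Ct,Ct]^d$. Take a union bound over the sites $x$ of this box and the integer times $s\in[0,4t]$. By the maximality of $\ell_m$ and by \eqref{eq:C0}, with probability $1-o(1)$ the following hold for all such $(s,x)$:
\begin{enumerate}
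\item[(i)] every path from $(s,x)$ of duration at most $m$ that ends at distance more than $\ell_m$ from $x$ has deficit more than $a_m$;
\item[(ii)] every path from $(s,x)$ of integer duration at most $5m$ has deficit at least $-a_m$.
\end{enumerate}

Now cut a given path each time it reaches distance $\ell_m+1$ from the previous cut point. This leaves $k$ complete pieces and one remainder. Extending a piece at both ends to integer times and using (ii), we see that its deficit is at least $-a_m-2v\geq-2a_m$. Extending backwards and using (i), a complete piece of duration at most $m-1$ has deficit at least $a_m-v\geq a_m/2$. At most four pieces last longer than $m-1$. Therefore
\[
Ma_m\geq(k-4)\frac{a_m}2-10a_m,
\]
so $k\leq2M+24$. The path stays within distance $(k+1)(\ell_m+1)\leq54M\ell_m$.
\end{proof}

Next we show that a path can be steered by a distance of the same order at small cost. Write $e_1,\dots,e_d$ for the coordinate vectors.

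\begin{lemma}[Steering]\label{lem:steer}
There are integers $w_m,R_m$ with $\ell_m\leq w_m\leq R_m\leq C\ell_m$ such that
\begin{equation}\label{eq:steer}
\mathcal E_{R_m}(n,z)\leq Ca_m\left(1+\frac nm\right)
\end{equation}
both when $z=0$ and $n\geq0$, and when $z=w_me_i$ and $n\geq2vm$. If $2m\leq t$, then also $R_{2m}\leq Cw_m$.
\end{lemma}
\begin{proof}
\emph{Staying in place.} Let $0\leq n\leq2vm$, and set $s=n/(2v)+Ca_m\leq2m$. If $C$ is large, the bound on $\E|Y_s|$ following \eqref{eq:gap} shows that $H_s\geq\lceil n/2\rceil$ with probability at least $1/2$. On this event an optimal path has deficit at most $Ca_m$. By Lemma \ref{lem:range}, with probability at least $1/4$ there is such a path within distance $C\ell_m$ of the origin. It ends at some fixed site $z$ with probability at least $t^{-d-1}$. Then \eqref{eq:restore} gives
\[
\mathcal E_{C\ell_m}(\lceil n/2\rceil,z)\leq Ca_m.
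\]
The same bound holds for $-z$, so \eqref{eq:sub} gives $\mathcal E_{C\ell_m}(n,0)\leq Ca_m$. Loops at the origin can be concatenated without enlarging the box. This proves \eqref{eq:steer} for $z=0$ and all $n$.

\emph{Moving sideways.} Consider the event \eqref{eq:ell} with $\ell=\ell_m$. By \eqref{eq:pathbound}, we may require the path to meet at most $Cm$ rings, losing probability at most $e^{-m}$. Round its duration up to an integer. There are then at most $Ct^{d+2}$ possibilities for its duration, weight and endpoint. Hence there are deterministic $s\leq m$, $n$ and $z$ with
\[
\|z\|_\infty\geq\ell_m,\qquad vs-n\leq a_m+v,\qquad\Prob(T_{Cm}(n,z)\leq s)\geq t^{-2d-6}.
\]
Replacing $n$ by $\min\{n,\lfloor vs\rfloor\}$, we may assume $n\leq vm$. By \eqref{eq:restore} and \eqref{eq:late},
\begin{equation}\label{eq:half}
\Prob(T_{Cm}(n,z)\leq s')\geq\tfrac12\qquad\text{for }s'=s+Ca_m\leq2m.
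\end{equation}
A path on $[0,s']$ realizing this event has deficit at most $Ca_m$. Lemma \ref{lem:range} therefore gives $\|z\|_\infty\leq C\ell_m$ and $\Prob(T_{C\ell_m}(n,z)\leq s')\geq1/4$. A second use of \eqref{eq:restore} gives $\mathcal E_{C\ell_m}(n,z)\leq Ca_m$.

By symmetry we may assume $z_1=\|z\|_\infty$. Apply \eqref{eq:sub} to $z$ and $(z_1,-z_2,\dots,-z_d)$. With $w_m=2z_1$, this gives $\mathcal E_{C\ell_m}(2n,w_me_1)\leq Ca_m$. Appending loops and permuting coordinates proves \eqref{eq:steer}, with $R_m$ a large multiple of $\ell_m$.

\emph{Comparing scales.} At scale $2m$, \eqref{eq:half} provides with probability at least $1/2$ a path of duration at most $4m$ and deficit at most $Ca_m$ that ends at distance at least $\ell_{2m}$. Lemma \ref{lem:range} at scale $m$ then forces $\ell_{2m}\leq C\ell_m$. Hence $R_{2m}\leq Cw_m$.
\end{proof}

The lanes will be assembled from the following blocks, which have deterministic durations.

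\begin{lemma}[Block estimate]\label{lem:block}
Let $\tau\geq10m$. Suppose that either $z=w_me_i$ and $s=\tau$, or $z=0$ and $0<s\leq\tau$. Let $D$ be the smallest deficit of a path on $[0,s]$ from $0$ to $z$ inside $[-R_m,R_m]^d$, with $D=\infty$ if there is none. Then, with $b=C\tau\sqrt{(\log t)/m}$,
\[
\Prob(D>b+u)\leq\exp\set{-\frac{u^2}{4v^2\tau}},\qquad0\leq u\leq v\tau/2.
\]
\end{lemma}
\begin{proof}
Choose the constant in $b$ so that the right side of \eqref{eq:steer} is at most $b-1$ for all $n\leq v\tau$. Let $n=\lceil vs-b-u\rceil$. If $z\neq0$, then $n\geq v\tau/5\geq2vm$, because $b=o(\tau)$. If $z=0$ and $n\leq0$, the constant path shows that $D\leq b+u$. In the remaining cases \eqref{eq:steer} applies, and
\[
\E T_{R_m}(n,z)\leq\frac{n+b-1}{v}\leq s-\frac uv.
\]
Since $D>b+u$ implies $T_{R_m}(n,z)>s$, the claim follows from \eqref{eq:late}.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

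We first remove the bottleneck at the origin. Let $\rho_t=\lceil t^{4/9}\rceil$, and let $\widehat H_t$ be the largest weight of a path on $[0,t]$ that starts anywhere in $[0,\rho_t]^d$.

\begin{proposition}[Lower tail from a box]\label{prop:box}
For each $A\geq1$ there is $t_A$ such that for $t\geq t_A$ and $C\sqrt{t\log t}\leq r\leq vt$,
\[
\Prob(\widehat H_t\leq vt-r)\leq e^{-Ar}+\exp\set{-c\,\frac{r^{2d+2}}{t^{d+1}(\log t)^d}}.
\]
\end{proposition}
\begin{proof}
Let $c_1=c_1(d)$ be small, let $B\geq v$ be a large multiple of $A$, and set
\[
N=\left\lfloor\min\set{\frac{c_1r^2}{t\log t},\ \frac{Bt}r}\right\rfloor.
\]
Our assumption on $r$ ensures that $N\geq1$. Multiplying the first term of the minimum by the square of the second gives $N^3\leq c_1B^2t/\log t$. Thus $N\leq t^{1/3}$ for large $t$. We will show that
\begin{equation}\label{eq:lanes}
\Prob(\widehat H_t\leq vt-r)\leq\exp\set{-cN^dr^2/t},
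\end{equation}
with $c$ independent of $B$. This proves the proposition: the first term of the minimum gives the second term of the bound, and the second gives $e^{-cBr/2}\leq e^{-Ar}$.

\emph{Construction of the lanes.} For $j\geq0$, let
\[
m_j=2^j\lceil t^{1/10}\rceil,\qquad\tau_j=\max\{10m_j,\ r^2/t\}.
\]
By Lemma \ref{lem:steer}, there is an integer $q=q(d)$ such that $qw_{m_j}\geq3R_{m_{j+1}}$ whenever $m_{j+1}\leq t$.

The lanes are indexed by $y\in\{0,\dots,N-1\}^d$. Lane $y$ starts at $3R_{m_0}y$, which lies in $[0,\rho_t]^d$ because $3NR_{m_0}\leq Ct^{13/30}$. Time is divided into stages $j=0,1,\dots$, and stage $j$ consists of $qdN$ rounds of duration $\tau_j$. Each pair $(i,k)$ with $1\leq i\leq d$ and $1\leq k\leq N$ labels $q$ of these rounds. In a round labeled $(i,k)$, lane $y$ moves by $w_{m_j}e_i$ if $y_i\geq k$, and otherwise stays in place. We stop at time $t$. If the last round is cut short, all lanes stay in place during it. Every stage that begins before $t$ has $m_j\leq t/N$. For $j=0$ this follows from $N\leq t^{1/3}$, and for $j\geq1$ it follows because stage $j-1$ was completed.

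At the start of any round, the $i$th coordinate of lane $y$ depends only on $y_i$. The differences between these coordinates for consecutive values of $y_i$ never decrease, and they grow by $qw_{m_j}$ over stage $j$. Throughout stage $j$, distinct lanes are therefore at distance at least $3R_{m_j}$.

In each round, give each lane the block of Lemma \ref{lem:block} with $m=m_j$ and $\tau=\tau_j$, translated to its current position and time. These blocks use disjoint parts of the clock processes, so they are all independent. Concatenating optimal paths in the blocks of one lane gives a path on $[0,t]$ from $[0,\rho_t]^d$. Its deficit is the sum of the block deficits.

\emph{The deficit of one lane.} For a block with parameters $\tau,b$ and deficit $D$, let
\[
X=\min\{(D-b)_+,\ v\tau/2\}.
\]
Lemma \ref{lem:block} gives $\Prob(X>u)\leq e^{-u^2/(4v^2\tau)}$ for all $u\geq0$. Consequently $\E X\leq C\sqrt\tau\leq Cb$, and $\E e^{\lambda(X-\E X)}\leq e^{C\lambda^2\tau}$ for all $\lambda\geq0$. Also $D\leq b+X$, except on an event of probability at most $e^{-\tau/16}\leq e^{-r^2/(16t)}$.

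Sum over the blocks of one lane. Since $m_j$ grows geometrically from $m_0$ to at most $t/N$,
\begin{align*}
\sum(b+\E X)&\leq CN\sum_j\left(\sqrt{m_j\log t}+\frac{r^2}t\sqrt{\frac{\log t}{m_j}}\right)\\
&\leq C\sqrt{Nt\log t}+CBr\sqrt{\frac{\log t}{m_0}}\ \leq\ \frac r2,
\end{align*}
provided $c_1$ is small and $t\geq t_A$. A lane has at most $t$ blocks, and their parameters $\tau$ sum to at most $Ct$. Hence
\[
\Prob\left(\sum D\geq r\right)\leq\Prob\left(\sum(X-\E X)\geq\frac r2\right)+te^{-r^2/(16t)}\leq e^{-cr^2/t}.
\]
The last step uses $r^2/t\geq c_1^{-1}\log t$.

On the event $\widehat H_t\leq vt-r$, each of the $N^d$ independent lanes has $\sum D\geq r$. This proves \eqref{eq:lanes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $E$ be the time of the first ring at the origin in the dual process.

For the lower bound, put $u=\min\{t,(r+C\sqrt t)/v\}$. Given $E>u$, the variable $H_t$ has the law of $H_{t-u}$. If $u=t$, this is $0$. Otherwise, \eqref{eq:chernoff} shows that for large $C$ it is at most $v(t-u)+C\sqrt t=vt-r$ with probability at least $1/2$. Thus
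\begin{equation}\label{eq:silence}
\Prob(H_t\leq vt-r)\geq\tfrac12e^{-r/v-C\sqrt t},
\end{equation}
which gives the first inequality in \eqref{eq:lower}.

For the upper bound, let $\rho=\rho_t$ and consider the disjoint boxes $B_\pm=\pm(e_1+[0,\rho]^d)$. At time $E$ a path may jump to $\pm e_1$. Let $S_\pm$ be the further time needed until every site of $B_\pm$ has been reached by some path from $\pm e_1$ inside $B_\pm$. The variables $E,S_+,S_-$ are independent. Each site of $B_\pm$ has a fixed route of at most $d\rho$ steps, and the steps take independent exponential times of mean $1$. Markov's inequality and a union bound give
\begin{equation}\label{eq:spread}
\Prob(S_\pm>s)\leq\Prob(E+S_\pm>s)\leq(\rho+1)^d\delta^{-d\rho-1}e^{-(1-\delta)s}\leq e^{C_\delta\rho-(1-\delta)s}.
\end{equation}

Now put $u=(1-\delta)r/v$. Let $F_\pm$ be the event that every path on $[u,t]$ starting in $B_\pm$ has weight at most $vt-r$. We have $t-u\geq\delta t$ and $vt-r=v(t-u)-\delta r$. Apply Proposition \ref{prop:box} at time $t-u$, with deviation $\delta r$ and $A=2/\delta$. It gives
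\begin{equation}\label{eq:F}
\Prob(F_\pm)\leq e^{-2r}+\exp\set{-c_\delta\frac{r^{2d+2}}{t^{d+1}(\log t)^d}}.
\end{equation}
If $E+S_+\leq u$, then every site of $B_+$ is the endpoint of a path on $[0,u]$ from the origin. Weights are nonnegative, so in this case $H_t\leq vt-r$ implies $F_+$. Therefore
\[
\Prob(H_t\leq vt-r)\leq e^{C_\delta\rho-(1-\delta)^2r/v}+\Prob(F_+).
\]
Since $\rho=o(r)$ and $v\geq1$, replacing $\delta$ by $\delta/3$ proves \eqref{eq:lower}. In the range of \eqref{eq:sharp}, the exponent in the last term of \eqref{eq:lower} is much larger than $r$, and \eqref{eq:sharp} follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:ldp}}

The lower bound in \eqref{eq:upper} is proved by exponential tilting. We do not know that $\Lambda$ is differentiable, so we split the time interval between two nearby tilts, at each of which the slope of $\Lambda$ changes little.

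\begin{proof}[Proof of Theorem \ref{thm:upper}]
The existence of $\Lambda$, the lower bound on $J$, and the upper bound in \eqref{eq:upper} were proved in Lemma \ref{lem:mgf} and \eqref{eq:chernoff}. By definition $J$ is convex, and $J(0)=0$ because $\Lambda\geq0=\Lambda(0)$. By \eqref{eq:crude}, the supremum defining $J$ is finite and attained.

Set $\varepsilon=(1+\delta/2)r/t$ and $\eta=\delta/30$, and choose $\lambda$ with $J(\varepsilon)=\lambda\varepsilon-\Lambda(\lambda)$. Then $0<\lambda\leq C_A$ by \eqref{eq:crude}. Moreover
\begin{equation}\label{eq:large}
\lambda\varepsilon t\geq tJ(\varepsilon)\geq c_A\varepsilon^2t,
\end{equation}
which exceeds any prescribed multiple of $(\log t)^2$ once the constant $C$ in the theorem is large.

The right derivative $\Lambda'$ is nonnegative and nondecreasing. It is at most $\varepsilon$ on $[0,\lambda)$, at least $\varepsilon$ on $[\lambda,\infty)$, and at most $C_A$ on $[0,2\lambda]$. Since $\varepsilon\geq t^{-1/2}$, the function $\log(\Lambda'+\varepsilon)$ increases by at most $\log t$ on $[0,2\lambda]$. Divide each of $[(1-\eta)\lambda,\lambda]$ and $[\lambda,(1+\eta)\lambda]$ into $\lceil2\eta^{-1}\log t\rceil$ equal intervals. From each family, choose an interval on which $\log(\Lambda'+\varepsilon)$ increases by at most $\eta/2$. Write the two intervals as $[\lambda_\pm-h,\lambda_\pm+h]$, and let $\varepsilon_\pm=\Lambda'(\lambda_\pm)$. Then
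\[
h\geq\frac{\eta^2\lambda}{6\log t},\qquad\varepsilon_-\leq\varepsilon\leq\varepsilon_+,\qquad|\Lambda'-\varepsilon_\pm|\leq\eta(\varepsilon_\pm+\varepsilon)\ \text{ on }[\lambda_\pm-h,\lambda_\pm+h].
\]
Choose $s_\pm\geq0$ with $s_-+s_+=t$ and $s_-\varepsilon_-+s_+\varepsilon_+=\varepsilon t$.

Let $Q_\pm$ be the probability measure with density proportional to $e^{\lambda_\pm Y_{s_\pm}}$. By \eqref{eq:mgf}, for $\theta\in\{-h,h\}$,
\[
\log\E_{Q_\pm}e^{\theta(Y_{s_\pm}-s_\pm\varepsilon_\pm)}\leq h\eta s_\pm(\varepsilon_\pm+\varepsilon)+C_A\log t.
\]
Hence, after increasing $C_A$,
\[
Q_\pm\left(|Y_{s_\pm}-s_\pm\varepsilon_\pm|\leq\Delta_\pm\right)\geq\frac12,\qquad\Delta_\pm=\eta s_\pm(\varepsilon_\pm+\varepsilon)+\frac{C_A\log t}h.
\]
By \eqref{eq:large}, $\Delta_-+\Delta_+\leq3\eta\varepsilon t$. Undoing the tilt and using \eqref{eq:mgf} again,
\begin{equation}\label{eq:untilt}
\log\Prob\left(Y_{s_\pm}\geq s_\pm\varepsilon_\pm-\Delta_\pm\right)\geq-s_\pm\left(\lambda_\pm\varepsilon_\pm-\Lambda(\lambda_\pm)\right)-2\lambda\Delta_\pm-C_A\log t.
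\end{equation}
The definition of $J$ gives $\lambda_\pm\varepsilon_\pm-\Lambda(\lambda_\pm)\leq J(\varepsilon)+\lambda_\pm(\varepsilon_\pm-\varepsilon)$. Also
\[
\sum_\pm s_\pm\lambda_\pm(\varepsilon_\pm-\varepsilon)=\sum_\pm s_\pm(\lambda_\pm-\lambda)(\varepsilon_\pm-\varepsilon)\leq2\eta\lambda\varepsilon t.
\]
Add the two inequalities \eqref{eq:untilt}, and use \eqref{eq:super} and \eqref{eq:large}. The result is
\[
\log\Prob\left(Y_t\geq(1-3\eta)\varepsilon t\right)\geq-tJ(\varepsilon)-9\eta\lambda\varepsilon t.
\]
Finally, $(1-3\eta)\varepsilon t\geq r$, and
\[
J\left((1+\delta)r/t\right)\geq J(\varepsilon)+\frac{\lambda\delta r}{2t}\geq J(\varepsilon)+9\eta\lambda\varepsilon.
\]
This proves the lower bound in \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
(a) Theorem \ref{thm:lower} gives $t^{-1}\log\Prob(f(t,0)\leq ut)\to-I(u)$ for $0\leq u<v$. Theorem \ref{thm:upper} and the continuity of $J$ give $t^{-1}\log\Prob(f(t,0)\geq ut)\to-I(u)$ for $u>v$. These limits yield the upper bound for closed sets. The function $I$ is continuous, strictly decreasing on $[0,v]$, and strictly increasing on $[v,\infty)$. Subtracting two tail probabilities therefore yields the lower bound for open intervals.

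(b) Under the time reversal in the duality, $E_t$ becomes $E\wedge t$. Fix $\eta\in(0,1)$. By \eqref{eq:silence}, the event $E\geq(1+\eta)r/v$ has conditional probability tending to $0$.

For the other direction, use the notation from the upper bound in Theorem \ref{thm:lower}, with $\delta=\eta/10$ and $u=(1-\delta)r/v$. Put $x=(1-\eta)r/v$. If $H_t\leq vt-r$, then either $F_+\cup F_-$ occurs, or both $S_+$ and $S_-$ exceed $u-E$. By independence and \eqref{eq:spread},
\[
\Prob\left(E\leq x,\ \min\{S_+,S_-\}>u-E\right)\leq\int_0^xe^{-s}\,e^{2C_\delta\rho-2(1-\delta)(u-s)}\,ds\leq e^{-(1+\eta/2)r/v}
\]
for large $t$. In the range of \eqref{eq:sharp}, the bound \eqref{eq:F} gives $\Prob(F_+\cup F_-)\leq4e^{-2r}$. Both probabilities are negligible compared with \eqref{eq:silence}.
\end{proof}

\end{document}
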